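\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Br}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{De Finetti Theorems for Non-Abelian Anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

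\begin{abstract}
The quantum de Finetti theorem describes the states of many particles that are invariant under permutations. We prove its analogue for braids, for the anyons of every unitary braided fusion category. A braid-invariant state of infinitely many anyons is extremal if and only if it is a product state of deconfined anyons in a Bose condensate. If $N$ anyons of quantum dimension $d$ are in a braid-invariant state, then the state of $k$ of them lies within $Kd^2k/N$ of a mixture of these product states. The constant $K$ depends only on the category, and the order $k/N$ is optimal. For charged observables the optimal order is $\sqrt{k/N}$. As applications, we determine the characters of the infinite braid group that factor through an anyon representation, and we show that every anyon either can condense or obeys an exclusion principle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
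\tableofcontents

\section{Introduction}

\subsection{Background}
De Finetti showed that an infinite exchangeable sequence of random variables is a mixture of i.i.d.\ sequences. St{\o}rmer \cite{St} proved the same for permutation-invariant states on an infinite tensor product. Applications usually call for a finite version, which is due to Diaconis and Freedman \cite{DF} in the classical case. In the quantum case, Christandl, K\"onig, Mitchison and Renner \cite{CKMR} approximate the marginal on $k$ out of $N$ qudits by a mixture of product states, with error $O(d^2k/N)$. See \cite{JWX} for recent progress on the dependence on $d$.

Particles in the plane are exchanged by braids. Gohm and K\"ostler \cite{GK} proved in great generality that braid symmetry implies conditional independence over the tail algebra. This leaves the problem of finding the invariant states of a given system. The problem has been studied for fermions \cite{CF,KZE}, for classical random variables with values in a group \cite{Ga}, and for parafermions by Bu, Jaffe, Liu and Wu \cite{BJLW}, whose work is our starting point. They showed that extremal braid-invariant states on the parafermion algebra are product states, and that these states are neutral when the order of the algebra is square free. Related results on spreadable states appear in \cite{ADR,DR}.

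In those quantum models an exchange is a transposition up to phases. Topological quantum information, which motivated \cite{BJLW}, is mainly concerned with non-abelian anyons. Their state space is not a tensor product of one-particle spaces, and the braid group often acts on it with infinite image. As far as we know, neither a classification of the braid-invariant states nor a finite de Finetti theorem has been available for them. It is not even evident what a product state should be.

\subsection{New Results}
Let $\cC$ be a unitary braided fusion category, not necessarily modular. Let $X$ be a non-zero object, of quantum dimension $d_X$. It need not be simple, so the anyons may have several species and internal degrees of freedom. The observables of $n$ anyons form the algebra $\cA_n=\End(X^{\ot n})$, which contains a unitary representation of the braid group $\Br_n$. Let $\cA_\infty$ be the $C^*$-inductive limit under $f\mapsto f\ot1$. A state is \emph{braid invariant} if it is invariant under conjugation by all braids.

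Every density operator $\rho\in\End(X)$ gives a braid-invariant state $f\mapsto\Tr(f\rho^{\ot n})$. In general there are further extremal states, and they come from anyon condensation \cite{BS,Ko}. A \emph{condensate} is a connected commutative Q-system $B$ in $\cC$. After condensation, $X$ becomes the module $F_BX=X\ot B$. This module splits into a confined part and a deconfined part $X_B^0$. For a density operator $\rho$ supported on $X^0_B$, we define the \emph{condensed product state}
\begin{equation}\label{eq:product}
\varphi_{B,\rho}(f)=\Tr\big(F_B(f)\,\rho^{\ot n}\big),\qquad f\in\cA_n .
\end{equation}
The tensor power and the trace are taken in the category of $B$-modules. There are only finitely many condensates, so these states form a compact set $\Pi$.

\begin{thm}[\textbf{de Finetti for anyons}]\label{thm:infinite}
Every braid-invariant state $\varphi$ on $\cA_\infty$ is the barycenter of a unique probability measure on $\Pi$. Moreover, the following are equivalent:
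\begin{enumerate}
\item The state $\varphi$ is extremal among braid-invariant states.
\item The state $\varphi$ is a condensed product state $\varphi_{B,\rho}$.
\item One has $\varphi(f\ot g)=\varphi(f)\varphi(g)$ for all $m,n$ and $f\in\cA_m$, $g\in\cA_n$.
\item The GNS representation of $\varphi$ generates a factor.
\end{enumerate}
\end{thm}

Proposition \ref{prop:order} says exactly when two pairs $(B,\rho)$ give the same state. We deduce Theorem \ref{thm:infinite} from a finite theorem, which is our main result.

\begin{thm}[\textbf{Finite de Finetti for anyons}]\label{thm:finite}
There is a constant $K$, depending only on $\cC$, with the following property. For every $X$, every $1\leq k\leq N$, and every braid-invariant state $\varphi$ on $\cA_N$, there is a probability measure $\nu$ on $\Pi$ such that
\[
\norm{\,\varphi|_{\cA_k}-\int\varphi_{B,\rho}|_{\cA_k}\,d\nu\,}\leq K\,\frac{d_X^2\,k}{N}\,.
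\]
\end{thm}

For $\cC=\mathrm{Hilb}$ this is the bound of \cite{CKMR}, up to the constant.

One can also allow observables that move charge between the anyons and a reference system $R$, which is an object of a module category over $\cC$. The CAR algebra and the parafermion algebra are of this kind. Condensed product states for this setting are defined in \eqref{eq:productR}.

\begin{thm}[\textbf{Charged observables}]\label{thm:charged}
For every reference system $R$, Theorem \ref{thm:finite} holds for the algebras $\End(R\ot X^{\ot n})$ with the bound $Kd_X\sqrt{k/N}$, where $K$ depends only on $\cC$. Every braid-invariant state on their inductive limit is a mixture of condensed product states.
\end{thm}

Neither $k/N$ nor $\sqrt{k/N}$ can be improved; see Remark \ref{rem:sharp}. We give two applications. The first is an analogue of Thoma's theorem \cite{Th} on the characters of the infinite symmetric group.

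\begin{cor}\label{cor:thoma}
The extremal tracial states on the $C^*$-algebra generated by $\Br_\infty$ in $\cA_\infty$ are exactly the restrictions of the states $\varphi_{B,\rho}$.
\end{cor}

The second concerns the meaning of condensation. The description of a condensate by a commutative algebra is usually justified on physical grounds \cite{ERB,Ko}. The most elementary requirement is that arbitrarily many of the particles should admit a vector fixed by all exchanges. The two notions agree.

\begin{cor}[\textbf{Condensation or exclusion}]\label{cor:exclusion}
If $X$ has a simple summand in common with some condensate, then $X^{\ot N}$ has a non-zero subobject on which $\Br_N$ acts trivially, for every $N$. Otherwise there is no such subobject once $N>Kd_X$, where $K$ depends only on $\cC$.
\end{cor}

Here is the idea of the proof. After purification, we may assume that braids act trivially on the support of the state. We measure some of the discarded anyons, in blocks of bounded size. With probability bounded below, a block reveals a condensate $B\neq\one$. When this happens, all remaining anyons are \emph{exactly} deconfined, so the problem passes to a smaller category with no error. When no block reveals a condensate, few of the anyons carry any charge, and the theorem for ordinary bosons applies. The main work is to show that such a measurement exists. We obtain it from commutative algebra inside the category.

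\subsection{Organization}
In \S\ref{sec:cond} we recall the facts about condensates that we use. In \S\ref{sec:braid} we construct the product states and give examples. In \S\ref{sec:sym} we study the symmetric algebra of an anyon and construct the measurement. In \S\ref{sec:inverse} we show that a mixture of product states determines its data. In \S\ref{sec:bose} we prove the finite theorem for states on whose support braids act trivially. In \S\ref{sec:general} we remove this restriction and prove the results stated above.

\section{Anyon algebras and condensates}\label{sec:cond}
We suppress associators. We write $\one$ for the unit object, $c$ for the braiding, $\Tr$ for the positive spherical trace, and $\dim\cC=\sum_a d_a^2$, where $a$ runs over the simple objects.

A \emph{reference system} is a non-zero object $R$ of a finite semisimple right $C^*$-module category $\cM$ over $\cC$. From now on we write
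\[
\cA_n=\End(R\ot X^{\ot n}).
\]
The \emph{neutral case} is $\cM=\cC$ and $R=\one$. It is the setting of Theorems \ref{thm:infinite} and \ref{thm:finite}.

A \emph{condensate} is an algebra $B$ in $\cC$, with multiplication $\mu$, such that $\mu c_{B,B}=\mu$, $\dim\Hom(\one,B)=1$, and $\mu\mu^*$ is a scalar. The trivial condensate is $B=\one$. A right $B$-module $(M,\mu_M)$ is a bimodule with left action $\mu_Mc_{M,B}^{-1}$. It is \emph{local}, or deconfined, if $\mu_Mc_{B,M}c_{M,B}=\mu_M$. We use the following known facts. For (C2)--(C4) see \cite{KO} and \cite[\S3]{DMNO}, and see \cite{Gui} for the unitary structures.

\begin{enumerate}
\item[(C1)] A condensate is self-dual, and it is simple, meaning that it has no ideals other than $0$ and $B$. Conversely, let $B$ be a simple commutative algebra in $\cC$ with $\dim\Hom(\one,B)=1$. Its module category is semisimple \cite{CST}, so it is separable \cite[\S2]{DMNO}, and hence it is isomorphic to a condensate \cite{CGGH}. There are finitely many condensates up to isomorphism, since $d_B\leq\dim\cC$ and each object carries finitely many \cite{IK}.

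\item[(C2)] The unitary right $B$-modules form a unitary fusion category $(\cC_B,\ot_B)$ of dimension $\dim\cC/d_B$. The local modules form a unitary braided fusion subcategory $\cC_B^0$. The $B$-modules in $\cM$ form a $C^*$-module category $\cM_B$ over $\cC_B$. The functor $F_BU=U\ot B$ is a unitary tensor functor $\cC\to\cC_B$ and a compatible module functor $\cM\to\cM_B$. We identify $F_BU\ot_BM=U\ot M$.

\item[(C3)] The maps $c_{U,M}$ induce unitaries $F_BU\ot_BM\to M\ot_BF_BU$, natural in $M\in\cC_B$, which equal $F_B(c_{U,V})$ when $M=F_BV$. If $M$ is local, they are also natural for module maps in the first variable, and on local submodules of $F_BU$ they give the braiding of $\cC_B^0$.

\item[(C4)] Condensation can be done in stages. The condensates $B'$ of $\cC_B^0$ are the condensates of $\cC$ that contain $B$. One has $(\cM_B)_{B'}=\cM_{B'}$, the functor $-\ot_BB'$ preserves the tensor and module structures, and $F_{B'}=(-\ot_BB')\circ F_B$.
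\end{enumerate}

For $U\in\cC$, let $U_B^0$ be the sum of the local simple submodules of $F_BU$. Let $p_U$ be the projection onto it, and put $q_U=1-p_U$. For $M\in\cC_B$ define the projection
\[
q_{U,M}=q_U\ot_B1_M\in\End(U\ot M).
\]
It is natural in $U$. It tests whether an anyon $U$ next to $M$ is confined.

\section{The braid group and condensed product states}\label{sec:braid}

\subsection{Action of braids in a condensate}
Let $b_i\in\cA_n$ be the braiding $c_{X,X}$ on strings $i$ and $i+1$. Fix a condensate $B$, write $p=p_X$, and let $q_i$ be $q_X$ acting on the $i$-th factor of $(F_BX)^{\ot n}$.

\begin{prop}\label{prop:braid}
One has $F_B(b_i)\,q_{i+1}\,F_B(b_i)^*=q_i$. Also $F_B(b_i)$ commutes with $p^{\ot n}$, and it acts on $(X_B^0)^{\ot n}$ by the braiding of $\cC_B^0$.
\end{prop}

\begin{proof}
The first identity is naturality in $M$ in (C3). By the last sentence of (C3), the unitary $F_B(c_{X,X})$ maps the range of $p\ot p$ onto itself by the braiding. Hence it commutes with $p\ot p$.
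\end{proof}

\subsection{Product states}
Let $\rho\in\End_B(F_BX)$ satisfy $\rho\geq0$ and $\Tr\rho=1$. For $L\in\cM_B$, closing the last string with weight $\rho$ gives a unital, completely positive map
\[
E_\rho:\End_B(L\ot_BF_BX)\to\End_B(L),\qquad E_\rho(g)=(\id\ot\Tr)\big(g\,(1\ot\rho)\big).
\]
Suppose that $\rho=p\rho p$, and let $\omega$ be a state on $\End_B(F_BR)$. The \emph{condensed product state} with these data is
\begin{equation}\label{eq:productR}
\varphi_{B,\rho,\omega}(f)=\omega\big(E_\rho^{\,n}(F_B(f))\big),\qquad f\in\cA_n.
\end{equation}
This formula is compatible with the inclusions $\cA_n\subset\cA_{n+1}$. In the neutral case $\End_B(B)=\C$, and it reduces to \eqref{eq:product}.

\begin{prop}\label{prop:invariant}
Condensed product states are braid invariant.
\end{prop}

\begin{proof}
By Proposition \ref{prop:braid} and naturality of the braiding of $\cC_B^0$, the unitary $F_B(b_i)$ commutes with $\rho^{\ot n}$. It acts only on the closed strings, so it can be moved around the partial trace.
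\end{proof}

\subsection{Bose states and coherent states}
Let $P_n\in\End(X^{\ot n})$ be the projection onto the common kernel of the operators $b_i-1$. A positive functional $\varphi$ on $\cA_n$ is \emph{Bose} if it is supported on $1_R\ot P_n$. Equivalently, $\varphi(bf)=\varphi(f)=\varphi(fb)$ for all braids $b$. This is stronger than braid invariance. If $\varphi$ is Bose and $E\geq0$ acts on the last few strings, then $f\mapsto\varphi(f\ot E)$ is again Bose.

Let $w:B\to F_BX$ be an isometric module map, and let $\omega$ be a state on $\End_B(F_BR)$. The associated \emph{coherent state} is
\begin{equation}\label{eq:coherent}
f\mapsto\omega\big((1\ot w^{\ot n})^*\,F_B(f)\,(1\ot w^{\ot n})\big).
\end{equation}
It is Bose by Proposition \ref{prop:braid}, because $B$ is the unit object of $\cC_B^0$.

\subsection{Examples}
Suppose that $\one$ is the only condensate, as for Fibonacci anyons, Ising anyons and $SU(2)$ at odd level. Then Theorem \ref{thm:infinite} involves only density operators in $\End(X)$. If $X$ is simple, the normalized trace is the only braid-invariant state.

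Label the simple objects of $SU(2)_{10}$ by twice their spin. There is one non-trivial condensate, $B=0\oplus6$. Its simple local modules are $0\oplus6$, $3\oplus7$ and $4\oplus10$ \cite{KO}. For $X=3$, the module $X_B^0=3\oplus7$ is simple, of dimension $\sqrt2$. So by Proposition \ref{prop:order} there are exactly two extremal states. One is the trace. In the other the anyons braid like anyons of Ising type.

Finally take $\mathbb{Z}_d$-graded Hilbert spaces with the braiding $|j,l\rangle\mapsto e^{2\pi ijl/d}|l,j\rangle$. Let $X=\C[\mathbb{Z}_d]$, $\cM=\mathrm{Hilb}$ and $R=\C$. Then $\cA_n=\mathbb{M}_d(\C)^{\ot n}$, which is the parafermion algebra on $2n$ generators. The condensates correspond to the subgroups all of whose elements $h$ satisfy $d\mid h^2$. Thus the square-free condition of \cite{BJLW} says precisely that there is no non-trivial condensate.

\section{The symmetric algebra for anyons}\label{sec:sym}
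In this section $\cD$ is a unitary braided fusion category.

\subsection{Fundamental Concepts}
We allow objects $\bigoplus_aV_a\ot a$ whose multiplicity spaces $V_a$ are infinite dimensional. For $Y\in\cD$, the \emph{symmetric algebra} $S(Y)$ is the quotient of the tensor algebra of $Y$ by the ideal generated by the image of $c_{Y,Y}-1$. We identify its part $S_n(Y)$ of degree $n$ with the range of $P_n$. The product $S_m\ot S_n\to S_{m+n}$ is then given by $P_{m+n}$. It is commutative, because $c_{Y^{\ot m},Y^{\ot n}}$ is a braid. Every morphism from $Y$ to a commutative algebra extends to a homomorphism on $S(Y)$.

For a commutative algebra $S$, the \emph{neutral part} $\Lambda=\Hom(\one,S)$ is an ordinary commutative algebra. It acts on each multiplicity space $\Hom(a,S)$, and the product of $S$ is $\Lambda$-bilinear. So we can form quotients, localizations and completions of $S$ over $\Lambda$, one multiplicity space at a time.

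\subsection{Finiteness}
Among any $|G|$ elements of a finite group $G$, written in a row, some consecutive ones have product $1$. We need a version of this for anyons. For $0\leq i<j\leq n$, let $e_{ij}\in\End(Y^{\ot n})$ be the projection onto total charge $\one$ on the strings $i+1,\dots,j$. Put $\Delta=(\dim\cD)^2$ and $n_0=\lceil\Delta\rceil$.

\begin{prop}\label{prop:pigeon}
For $n\geq n_0$, the ranges of the projections $e_{ij}$ span $Y^{\ot n}$.
\end{prop}

\begin{proof}
Embed $\cD$ in its Drinfeld center, which is a unitary modular category of dimension $\Delta$ \cite{Mu}. Let $z$ run over the simple objects of the center. Modularity gives the identity \cite[\S3.1]{BK}
\begin{equation}\label{eq:kill}
\sum_z d_z\;
\begin{tikzpicture}[baseline=-.5ex]
\draw (.6,0) arc (0:180:.6 and .2);
\draw[white,line width=5pt] (0,.05)--(0,.7);
\draw (0,-.7)--(0,.7);
\draw[white,line width=5pt] (-.3,-.173) arc (240:300:.6 and .2);
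\draw (-.6,0) arc (180:360:.6 and .2);
\node at (-.8,0){$z$};
\node at (.25,-.6){$V$};
\end{tikzpicture}
\;=\;\Delta\,e_V,
\end{equation}
where $e_V$ projects $V$ onto its component of charge $\one$.

Let $T_j\in\End(z\ot Y^{\ot n})$ be the double braiding of $z$ with the first $j$ strings, with $T_0=1$. Let $i<j$, $U=Y^{\ot i}$ and $V=Y^{\ot(j-i)}$. On $z\ot U\ot V$ we have
\[
T_i^*T_j=(c_{z,U}^{-1}\ot1)(1\ot c_{V,z}c_{z,V})(c_{z,U}\ot1).
\]
When we close the string $z$ on the left, it slides off $U$ and becomes a loop around $V$. Apply \eqref{eq:kill}, and take adjoints for the terms with $i>j$. This gives
\[
\Delta\Big(n+1+2\sum_{i<j}e_{ij}\Big)=\sum_zd_z\,(\Tr_z\ot\id)\Big(\big(\textstyle\sum_iT_i\big)^*\big(\textstyle\sum_jT_j\big)\Big)\geq(n+1)^2 .
\]
The inequality holds because every term is positive, and the term $z=\one$ equals $(n+1)^2$. If the $e_{ij}$ have a non-zero common kernel, it follows that $n+1\leq\Delta$.
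\end{proof}

The next statements are analogues of Noether's finiteness theorem and of a theorem of Bergman and Isaacs \cite{BI}. When $Y$ comes from a conjugacy class of a finite group, $S(Y)$ is the ring of components of Hurwitz spaces, whose finiteness properties are central in \cite{EVW}.

\begin{cor}\label{cor:noether}
\leavevmode
\begin{enumerate}
\item The neutral part $\Lambda$ of $S=S(Y)$ is a finitely generated algebra, and each $\Hom(a,S)$ is a finitely generated $\Lambda$-module.
\item If $J$ is an ideal of an algebra in $\cD$ and $\Hom(\one,J)=0$, then $J^{n_0}=0$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Apply Proposition \ref{prop:pigeon} to the first $n_0$ strings. It gives $S_n=\sum_{j=1}^{n_0}\Lambda_jS_{n-j}$ for $n\geq n_0$. By induction, each $\Hom(a,S)$ is generated in degrees below $n_0$ over the subalgebra of $\Lambda$ generated by $\Lambda_1,\dots,\Lambda_{n_0}$. The case $a=\one$ shows that $\Lambda$ is finitely generated.

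(2) The product $J^{\ot r}\to J$ vanishes on the component of charge $\one$, for every $r\geq1$. So the product $J^{\ot n_0}\to J$ vanishes on the range of every $e_{ij}$.
\end{proof}

\subsection{Local structure}
Fix a simple object $y\neq\one$. Put $S=S(y)$, and let $\Lambda_+$ be the ideal of elements of positive degree in its neutral part $\Lambda$. We show that away from $\Lambda_+$ the algebra $S$ locally contains a non-trivial condensate. The statement is modelled on the slice theorem of invariant theory.

\begin{prop}\label{prop:slice}
Let $\mathfrak m\neq\Lambda_+$ be a maximal ideal of $\Lambda$, and let $\widehat\Lambda$ be the $\mathfrak m$-adic completion. Then there are a condensate $B\neq\one$ and a unital homomorphism $\sigma:B\to\widehat S=S\ot_\Lambda\widehat\Lambda$.
\end{prop}

\begin{proof}
By Corollary \ref{cor:noether}(1), $S/\mathfrak mS$ has finite length, and its neutral part is $\Lambda/\mathfrak m=\C$. Let $J$ be a maximal proper ideal of $S/\mathfrak mS$, and let $B$ be the quotient. The ideal $J$ does not contain the unit, so $\Hom(\one,J)=0$, and $J$ is nilpotent by Corollary \ref{cor:noether}(2). By (C1) we may take $B$ to be a condensate. If $B=\one$, then the generator $y$ maps to zero in $B$, which forces $\Lambda_+\subset\mathfrak m$. So $B\neq\one$.

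A homomorphism from a separable algebra lifts along any surjection of algebras with nilpotent kernel. This is the Wedderburn--Malcev argument; see \cite{AMS} for monoidal categories. Indeed, we may assume that the kernel has square zero. By semisimplicity, there is a unit-preserving lift as a morphism. Its failure to be multiplicative is a Hochschild $2$-cocycle. This is a coboundary, because $B$ is a projective bimodule, so the lift can be corrected.

Thus we can lift the identity of $B$ successively to $S/\mathfrak mS$, $S/\mathfrak m^2S$, and so on. The multiplicity spaces of $S$ are finitely generated over the Noetherian ring $\Lambda$, so $\widehat S=\varprojlim S/\mathfrak m^rS$. The compatible lifts define $\sigma$.
\end{proof}

In a commutative algebra that contains $B$, nothing is confined.

\begin{prop}\label{prop:local}
Let $Q$ be a commutative algebra, and let $\sigma:B\to Q$ be a unital homomorphism from a condensate. For every morphism $u:U\to Q$ and every $B$-module map $\kappa:M\to Q$,
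\[
\mu_Q(u\ot\kappa)\,q_{U,M}=0.
\]
\end{prop}

\begin{proof}
Since $Q$ is commutative, it is a local $B$-module. So the module map $\tilde u=\mu_Q(u\ot\sigma):F_BU\to Q$ satisfies $\tilde u\,q_U=0$. Under the identification $U\ot M=F_BU\ot_BM$, the map $\mu_Q(u\ot\kappa)$ factors through $\tilde u\ot_B\kappa$.
\end{proof}

\subsection{A measurement that reveals a condensate}

\begin{thm}\label{thm:measure}
There are $m\geq1$ and $0<\gamma<1$, depending only on $\cD$, with the following property. For each simple $y\neq\one$ there is a finite, possibly empty, family of condensates $B_i\neq\one$, modules $M_i\in\cD_{B_i}$, and morphisms $\kappa_i:M_i\to y^{\ot m}$ in $\cD$, such that
\begin{equation}\label{eq:povm}
\gamma P_m\leq\sum_i\kappa_i\kappa_i^*\leq P_m\qquad\text{in }\End(y^{\ot m}).
\end{equation}
Furthermore, whenever $y$ is a summand of an object $Y$,
\begin{equation}\label{eq:exact}
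q_{Y,M_i}\,(1_Y\ot\kappa_i^*)\,P_{m+1}=0\qquad\text{on }Y^{\ot(m+1)}.
\end{equation}
\end{thm}

\begin{proof}
Keep the notation $S=S(y)$ and $\Lambda$. Let $G$ be the direct sum of the simple objects of $\cD$. Put $S'=S(y\oplus G)\supset S$, and let $u:G\to S'$ be the inclusion. For a condensate $B$ and $M\in\cD_B$, consider the map
\[
\Theta_M:\Hom(M,S)\to\Hom(G\ot M,S'),\qquad \Theta_M(\kappa)=\mu(u\ot\kappa)\,q_{G,M}.
\]
Here $\Hom$ refers to the underlying objects. The map $\Theta_M$ is $\Lambda$-linear and raises the degree by one. Let $I\subset S$ be the sum of the images of all $\kappa\in\ker\Theta_M$, over all $B\neq\one$ and all $M\in\cD_B$. It is a graded $\Lambda$-submodule of $S$. We claim that $I_m=S_m$ for all large $m$.

Let $\mathfrak m\neq\Lambda_+$ be a maximal ideal, and take $B$ and $\sigma$ from Proposition \ref{prop:slice}. Given a simple object $a$ and a morphism $x:a\to\widehat S$, put
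\[
M=F_Ba,\qquad\kappa=\mu(x\ot\sigma):M\to\widehat S.
\]
This is a $B$-module map whose image contains that of $x$. Apply Proposition \ref{prop:local} to $Q=S'\ot_\Lambda\widehat\Lambda$. It shows that $\kappa$ lies in the kernel of $\Theta_M\ot_\Lambda\widehat\Lambda$. Since $\widehat\Lambda$ is flat over $\Lambda$, this kernel equals $(\ker\Theta_M)\ot_\Lambda\widehat\Lambda$. So the image of $x$ lies in $I\ot_\Lambda\widehat\Lambda$. As $x$ was arbitrary, $(S/I)\ot_\Lambda\widehat\Lambda=0$.

The multiplicity spaces of $S/I$ are therefore finitely generated $\Lambda$-modules whose support contains no maximal ideal other than $\Lambda_+$. Such modules are finite dimensional. This proves the claim.

Choose one $m$ that works for all $y$. Choose finitely many $\kappa_i\in\ker\Theta_{M_i}$, homogeneous of degree $m$, whose images span $S_m$. After rescaling they satisfy \eqref{eq:povm} for some $\gamma$, which we may take to be independent of $y$.

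Finally let $y\subset Y$, and let $a\subset Y$ be any simple summand. Map $y\oplus G$ to $Y$ by these two inclusions, and by zero on the other summands of $G$. This induces a homomorphism $S'\to S(Y)$. Applying it to $\Theta_{M_i}(\kappa_i)=0$ shows that $P_{m+1}(1_Y\ot\kappa_i)\,q_{Y,M_i}$ vanishes on $a\ot M_i$. So it vanishes on $Y\ot M_i$, and \eqref{eq:exact} is the adjoint identity.
\end{proof}

\section{The inverse de Finetti theorem}\label{sec:inverse}
In this section we work in the neutral case. The trace of $\cC_B$ is multiplicative on tensor products, so
\begin{equation}\label{eq:mult}
\varphi_{B,\rho}(f\ot g)=\varphi_{B,\rho}(f)\,\varphi_{B,\rho}(g).
\end{equation}

\begin{prop}\label{prop:unique}
A probability measure on $\Pi$ is determined by its barycenter.
\end{prop}

\begin{proof}
Consider the functions $\psi\mapsto\psi(f)$ on $\Pi$, for $f\in\bigcup_n\cA_n$. They form a self-adjoint vector space that contains the constants and separates points. By \eqref{eq:mult} they form an algebra. So they are dense in $C(\Pi)$, by the Stone--Weierstrass theorem.
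\end{proof}

A product state also determines the part of the condensate that it uses. Regard $\rho$ as a morphism $X\to X\ot B$, and bend one string to obtain the \emph{order parameter}
\[
\varepsilon_\rho:A\to B,\qquad A=X^\vee\ot X.
\]
Let $B_\rho\subset B$ be the unital subalgebra generated by its image.

\begin{prop}\label{prop:order}
One has $\varphi_{B,\rho}=\varphi_{B',\rho'}$ if and only if there is an algebra isomorphism $B_\rho\to B'_{\rho'}$ that carries $\varepsilon_\rho$ to $\varepsilon_{\rho'}$.
\end{prop}

\begin{proof}
Extend $\varepsilon_\rho$ to a surjective homomorphism $\pi$ from the tensor algebra $T(A)$ to $B_\rho$. On neutral parts it gives a functional $\lambda:\Hom(\one,T(A))\to\C$.

The picture for \eqref{eq:product} is the closure of $f$ with one coupon $\rho$ on each string. The $B$-strings that leave these coupons pass behind the $X$-strings and are multiplied together. Pull each coupon along its $B$-string to the top of the picture. This gives
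\[
\varphi_{B,\rho}(f)=\lambda(\beta_n(f)),
\]
where $\beta_n:\End(X^{\ot n})\to\Hom(\one,A^{\ot n})$ bends the legs of $f$ upward and applies a fixed framed braid. The map $\beta_n$ is bijective and does not depend on $(B,\rho)$. So $\varphi_{B,\rho}$ and $\lambda$ determine each other.

It remains to show that $\lambda$ determines $\ker\pi$. We claim that $\ker\pi$ is the largest ideal of $T(A)$ on whose neutral part $\lambda$ vanishes. The image $J\subset B_\rho$ of any such ideal satisfies $\Hom(\one,J)=0$. So $J$ is nilpotent, by Corollary \ref{cor:noether}(2). By commutativity, $JB$ is then a nilpotent ideal of the simple algebra $B$. Hence $J=0$.
\end{proof}

\section{The de Finetti theorem: the Bose case}\label{sec:bose}
In this section the category is $\cD$, the anyon is $Y$, and $R$ is any reference system. For a positive functional $\varphi$ on $\End(R\ot Y^{\ot n})$ and $k\leq n$, let $\delta_k(\varphi)$ be the norm distance from its restriction to the first $k$ anyons to the convex cone generated by the coherent states \eqref{eq:coherent}. The cone contains $0$, so $\delta_k(\varphi)\leq\varphi(1)$. The function $\delta_k$ is subadditive and positively homogeneous.

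\begin{thm}[\textbf{Bose case}]\label{thm:bose}
There is a constant $K(\cD)$ such that every Bose state $\varphi$ on $\End(R\ot Y^{\ot N})$ satisfies
\[
\delta_k(\varphi)\leq K(\cD)\Big(\frac{d_Y\,k}{N}\Big)^{\alpha},\qquad1\leq k\leq N,
\]
where $\alpha=1$ in the neutral case and $\alpha=\frac12$ in general.
\end{thm}

We first treat the two possible results of the measurement.

\subsection{When a condensate is found}

\begin{prop}\label{prop:success}
Let $(B,M,\kappa)$ be one of the triples of Theorem \ref{thm:measure}, for a summand $y$ of $Y$. Let $\varphi$ be a Bose functional on $n+m+j$ anyons, where $n\geq1$, and let $E\in\End(Y^{\ot j})$ be positive. Then there is a Bose functional $\psi$ on $n$ anyons $Y_B^0$ of $\cD_B^0$, with reference system $F_BR$, such that
\[
\varphi(f\ot\kappa\kappa^*\ot E)=\psi\big(p_Y^{\ot n}F_B(f)\,p_Y^{\ot n}\big),\qquad f\in\End(R\ot Y^{\ot n}).
\]
\end{prop}

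\begin{proof}
For $g\in\End_B(F_B(R\ot Y^{\ot n}))$, the operator $g\ot_B1_M$ acts on $R\ot Y^{\ot n}\ot M$. Define the positive functional
\[
\psi(g)=\varphi\Big(\big[(1\ot\kappa)(g\ot_B1_M)(1\ot\kappa^*)\big]\ot E\Big).
\]
Since $F_B(f)\ot_B1_M=f\ot1_M$, we have $\psi(F_B(f))=\varphi(f\ot\kappa\kappa^*\ot E)$. For the same reason,
\begin{equation}\label{eq:psibose}
\psi(F_B(b)\,g)=\psi(g)=\psi(g\,F_B(b)),\qquad b\in\Br_n.
\end{equation}
The functional $\varphi$ is supported on the projection $P_{m+1}$ of the strings $n,\dots,n+m$. So \eqref{eq:exact} gives $\psi(q_n)=0$. By \eqref{eq:psibose} and Proposition \ref{prop:braid}, $\psi(q_i)=0$ for every $i$. Thus $\psi$ is supported on $p_Y^{\ot n}$. There $F_B(b)$ acts by the braiding of $\cD_B^0$, so \eqref{eq:psibose} says that $\psi$ is Bose.
\end{proof}

\subsection{When few anyons are charged}
We need the theorem of \cite{CKMR} for ordinary bosons with a reference system, and we recall its short proof.

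\begin{prop}[\cite{CKMR}]\label{prop:ckmr}
Let $\xi$ be a density matrix on $H\ot\mathrm{Sym}^n(\C^r)$. Its marginal $\xi^{(k)}$ on $H\ot(\C^r)^{\ot k}$ lies within $3rk/n$, in trace norm, of a positive combination of matrices $\omega\ot|v\rangle\langle v|^{\ot k}$ with $\omega\geq0$.
\end{prop}

\begin{proof}
Put $s_n=\dim\mathrm{Sym}^n(\C^r)$ and $\theta=1-s_{n-k}/s_n\leq rk/n$. For a unit vector $v$, let
\[
\xi_v=s_{n-k}\langle v^{\ot(n-k)}|\,\xi\,|v^{\ot(n-k)}\rangle,\qquad G_v=1-|v\rangle\langle v|^{\ot k}.
\]
Schur's lemma gives $\int\xi_v\,dv=\xi^{(k)}$ and $\int G_v\xi_v\,dv=\theta\,\xi^{(k)}$. Hence
\[
\xi^{(k)}-\int(1-G_v)\xi_v(1-G_v)\,dv=2\theta\,\xi^{(k)}-\int G_v\xi_vG_v\,dv.
\]
The last integral is positive and has trace $\theta$.
\end{proof}

Write $Y=(\C^r\ot\one)\oplus Y'$, where $\Hom(\one,Y')=0$. Call a string \emph{charged} if it lies in $Y'$, and let $\cN$ be the operator that counts the charged strings. Conjugation by braids permutes the projections onto summands of the individual strings. So under a Bose functional, the set of charged strings has a permutation-invariant distribution.

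\begin{prop}\label{prop:dilute}
Let $\chi$ be a Bose functional on $n\geq2$ anyons, with $\chi(1)\leq1$ and $\chi(\cN^2)\leq h^2$. Then for $1\leq k\leq n$,
\[
\delta_k(\chi)\leq\frac{(6r+5h)k}{n}+2\sqrt{\frac{hk}{n}}\,.
\]
In the neutral case the last term can be omitted.
\end{prop}

\begin{proof}
Let $Q_0$, $Q_1$ and $Q_2$ be the projections onto the events that none, exactly one, and at least two of the first $k$ strings are charged. We have $\chi(\cN)\leq h$. By permutation invariance,
\[
\chi(1-Q_0)\leq\frac{hk}{n},\qquad \chi(Q_2)\leq\binom k2\frac{h^2}{n(n-1)}\leq\Big(\frac{hk}{n}\Big)^2 .
\]
Let $f\in\End(R\ot Y^{\ot k})$ have norm at most $1$. The Cauchy--Schwarz inequality gives
\[
|\chi(f)-\chi(Q_0fQ_0)|\leq \frac{hk}{n}+2\sqrt{\frac{hk}{n}}\,.
\]
In the neutral case, the range of $Q_0$ is a multiple of $\one$, while the range of $Q_1$ is a multiple of $Y'$. So $Q_0fQ_1=Q_1fQ_0=0$. The cross terms then involve only $Q_2$, and the bound improves to $3hk/n$.

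It remains to approximate $f\mapsto\chi(Q_0fQ_0)$, and we may assume that $r\geq1$. For $W\subset\{k+1,\dots,n\}$, let $\pi_W$ be the projection onto the event that $W$ is the set of charged strings. Then
\[
\chi(Q_0fQ_0)=\sum_W\chi\big(\pi_W(f\ot1)\pi_W\big).
\]
The terms with $|W|>n/2$ have total mass at most $2h/n$, and we discard them.

For the other terms, restrict $\chi(\pi_W\cdot\pi_W)$ to the algebra $\End(R)\ot\mathbb{M}_r(\C)^{\ot(n-|W|)}$ of the reference system and the uncharged strings. Any permutation of the uncharged strings is implemented on the range of $\pi_W$ by a braid in which no two charged strings cross. This braid commutes with $\pi_W$. So the restricted functional is supported on the symmetric subspace. Proposition \ref{prop:ckmr} approximates these terms by coherent states with $B=\one$, with total error at most $6rk/n$. Adding the errors gives the result.
\end{proof}

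\subsection{Proof of Theorem \ref{thm:bose}}
A condensate $B\neq\one$ has $d_B\geq2$, so $\dim\cD_B^0\leq\frac12\dim\cD$ by (C2). By induction on $\lfloor\log_2\dim\cD\rfloor$, we may assume that the theorem holds for the finitely many categories $\cD_B^0$ with $B\neq\one$, with a common constant $K'$. If there are none, put $K'=0$.

Let $\eta=d_Yk/N$. Since $\delta_k(\varphi)\leq1$, we may assume that $\eta\leq\frac14$. Then $N\geq4k$. We keep the first $n=\lceil N/2\rceil$ anyons and measure the last $l=N-n\geq N/3$.

\smallskip\noindent\emph{The measurement.}
Choose an orthogonal decomposition $Y=y_1\oplus\dots\oplus y_t$ into simple objects, so that $t\leq d_Y$. For a word $s\in\{1,\dots,t\}^l$, let $\pi_s$ be the corresponding projection on the last $l$ strings. Let $u(s)$ be the number of its charged letters, namely those $j$ with $y_j\not\cong\one$, counted with repetition. Group these letters into as many blocks of $m$ equal letters as possible. The number of blocks satisfies
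\[
\beta(s)\geq u(s)/m-t.
\]

Let $f$ be an operator on $R$ and the first $n$ strings. By braid invariance we may reorder the letters of $s$, so
\[
\varphi(f\ot\pi_s)=\varphi(f\ot\pi^{(1)}\ot\dots\ot\pi^{(\beta)}\ot\pi').
\]
Here $\pi^{(j)}$ projects onto the object $y^{\ot m}$ of the $j$-th block, and $\pi'$ accounts for the remaining letters. Write $\pi^{(j)}=H_j+G_j$, where $H_j=\sum_i\kappa_i\kappa_i^*$ is the operator in \eqref{eq:povm} for that block. Both summands are positive. Expand the tensor product, and sum over $s$. The terms with no factor $H_j$ add up to the Bose functional
\[
\chi(f)=\sum_s\varphi(f\ot G_1\ot\dots\ot G_{\beta(s)}\ot\pi').
\]
In each other term, use braid invariance again to move one factor $H_j$ next to $f$. We obtain
\begin{equation}\label{eq:split}
\varphi(f\ot1)=\chi(f)+\sum_i\varphi_i(f),
\end{equation}
where each $\varphi_i$ has the form $f\mapsto\varphi(f\ot\kappa\kappa^*\ot E)$ with $E\geq0$.

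\smallskip\noindent\emph{The terms $\varphi_i$.}
Proposition \ref{prop:success} expresses $\varphi_i$ through a Bose functional $\psi_i$ of the same mass, on $n$ anyons $Y_B^0$ with $B\neq\one$. These anyons have dimension at most $d_Y$. In the neutral case the new reference system is the unit of $\cD_B^0$, so we are again in the neutral case. By induction, $\delta_k(\psi_i)\leq K'(2\eta)^\alpha\varphi_i(1)$.

On $k$ anyons, $\varphi_i$ is the pullback of $\psi_i$ under the contraction $f\mapsto p_Y^{\ot k}F_B(f)\,p_Y^{\ot k}$. By (C4), this pullback takes coherent states of $\cD_B^0$ to coherent states of $\cD$. Therefore
\begin{equation}\label{eq:success}
\sum_i\delta_k(\varphi_i)\leq2K'\eta^\alpha .
\end{equation}

\smallskip\noindent\emph{The term $\chi$.}
The state $\varphi$ is supported on the projection $P_m$ of each block. By \eqref{eq:povm}, $P_mG_jP_m\leq(1-\gamma)P_m\pi^{(j)}P_m$. Let $\cN$ count the charged strings among the first $n$. Then
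\[
\chi(\cN^2)\leq\sum_s(1-\gamma)^{\beta(s)}\varphi(\cN^2\ot\pi_s)\leq\mathbb{E}\big[J^2\min\{1,\lambda^{u-mt}\}\big],
\]
where $\lambda=(1-\gamma)^{1/m}$. The expectation refers to the distribution of the set of charged strings under $\varphi$. This set has $J$ elements, of which $u$ lie among the last $l$ strings.

Given $J$, the set is uniformly distributed. So Maclaurin's inequality for elementary symmetric means gives
\[
\mathbb{E}[\lambda^u\mid J]\leq\Big(1-(1-\lambda)\frac lN\Big)^J\leq\lambda_1^J,\qquad\lambda_1=\frac{2+\lambda}{3}<1.
\]
It follows that
\[
\chi(\cN^2)\leq\sup_{J\geq0}\,J^2\min\{1,\lambda^{-mt}\lambda_1^J\}\leq K_1^2\,t^2,
\]
where $K_1$ depends only on $m$ and $\gamma$. To see the last bound, note that the minimum decays geometrically beyond $J=mt\log\lambda/\log\lambda_1$.

Now apply Proposition \ref{prop:dilute} with $h=K_1d_Y$ and $r\leq d_Y$. It gives $\delta_k(\chi)\leq K_2\eta^\alpha$, where $K_2$ depends only on $\cD$. Together with \eqref{eq:split} and \eqref{eq:success}, this proves the theorem with $K(\cD)=\max\{4,\,2K'+K_2\}$.\qed

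\begin{proof}[Proof of Corollary \ref{cor:exclusion}]
We have $\Hom_B(B,F_BX)\cong\Hom(\one,X\ot B)$, and $B$ is self-dual. So a coherent state exists if and only if $X$ shares a simple summand with a condensate. If one exists, then $P_N\neq0$ for all $N$, because coherent states are Bose. If none exists and $P_N\neq0$, take any neutral Bose state $\varphi$ on $N$ anyons. Then $1=\delta_1(\varphi)\leq K(\cC)\,d_X/N$.
\end{proof}

\section{The de Finetti theorem: the general case}\label{sec:general}

\subsection{Purification}
As in \cite{CKMR}, we reduce to the Bose case by purifying. Let $\overline\cC$ and $\overline\cM$ be the complex conjugate categories. They have the same objects and structure maps as $\cC$ and $\cM$, and the conjugate morphism spaces. Put
\[
\cD=\cC\boxtimes\overline\cC,\qquad Y=X\boxtimes\overline X,
\]
and take the reference system $R\boxtimes\overline R$ in $\cM\boxtimes\overline\cM$. Then $d_Y=d_X^2$. The algebra of $n$ anyons $Y$ is $\cA_n\ot\overline{\cA_n}$, and a braid $b$ is represented by $b\ot\overline b$. Doubling preserves the neutral case.

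\begin{prop}\label{prop:purify}
Every braid-invariant state $\varphi$ on $\cA_N$ is the restriction of a Bose state on $\cA_N\ot\overline{\cA_N}$.
\end{prop}

\begin{proof}
Write $\varphi=\tau(\xi\,\cdot\,)$, where $\tau$ is a faithful trace on $\cA_N$. Then $\xi$, and hence $\xi^{1/2}$, commutes with the braids. Let $f\ot\overline g$ act on $L^2(\cA_N,\tau)$ by $x\mapsto fxg^*$. The vector $\xi^{1/2}$ is fixed by every $b\ot\overline b$, and its vector state restricts to $\varphi$.
\end{proof}

\begin{prop}\label{prop:restrict}
The restriction to $\cA_k\ot1$ of a coherent state for $Y$ is a condensed product state for $X$.
\end{prop}

\begin{proof}
Let the coherent state have data $(B,w,\omega)$. Regard $\cC$ and $\overline\cC$ as subcategories of $\cD$, so that $Y=X\ot\overline X$. Let $B_0$ be the largest subobject of $B$ that lies in $\cC$. It is a subalgebra, and the orthogonal projection $B\to B_0$ is a $B_0$-bimodule map. So the Frobenius relation of $B$ restricts to $B_0$, and $B_0$ is a condensate of $\cC$.

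By (C4), $I(L)=L\ot_{B_0}B$ is a unitary tensor functor $\cC_{B_0}\to\cD_B$. It is fully faithful, because every module is a summand of a free one, and $\Hom(U,U'\ot B)=\Hom(U,U'\ot B_0)$ for $U,U'\in\cC$.

The isometry $w:B\to F_BX\ot_BF_B\overline X$ can be written as $(1\ot T)\,\mathrm{coev}$. Here $\mathrm{coev}$ is the standard coevaluation of $F_BX$, and $T:(F_BX)^\vee\to F_B\overline X$. The transpose of $T^*T$ is a density operator on $F_BX$. By full faithfulness it equals $I(\rho)$ for a density operator $\rho$ on $F_{B_0}X$. For every $B$-module $L$ in $\cM\boxtimes\overline\cM$ we then have
\begin{equation}\label{eq:contract}
(1\ot w)^*(g\ot1)(1\ot w)=E_{I(\rho)}(g),\qquad g\in\End_B(L\ot_BF_BX).
\end{equation}

We check that $\rho$ is supported on the local part. Let $Q$ be the sum of the non-local simple submodules of $F_{B_0}X$. By Frobenius reciprocity,
\[
\Hom_B\big(B,\,I(Q)\ot_BF_B\overline X\big)\cong\Hom_{B_0}\big(B^\vee,\,Q\boxtimes\overline X\big),
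\]
where the dual is taken in $\cD_{B_0}$. The $B_0$-module $B$ is local, and so is its dual. No simple summand of $Q\boxtimes\overline X$ is local. So this space vanishes, $w$ has no component in $I(Q)$, and $\rho$ vanishes on $Q$.

For $V\in\overline\cM$ and $L\in\cM_{B_0}$, put $I_V(L)=(L\boxtimes V)\ot_{B_0}B$. By (C4) there are natural unitary identifications
\begin{gather*}
I_V(F_{B_0}U)=F_B(U\boxtimes V),\qquad I_V(L\ot_{B_0}L')=I_V(L)\ot_BI(L'),\\
I_{V\ot\overline X}(L)=I_V(L)\ot_BF_B\overline X,
\end{gather*}
for $U\in\cM$ and $L'\in\cC_{B_0}$. With these, \eqref{eq:contract} gives
\[
(1\ot w)^*\,I_{V\ot\overline X}(g)\,(1\ot w)=I_V(E_\rho(g)),\qquad g\in\End_{B_0}(L\ot_{B_0}F_{B_0}X).
\]
For $f\in\cA_k$ we have $F_B(f\boxtimes1)=I_{\overline R\ot\overline X^{\ot k}}(F_{B_0}(f))$. Applying the last identity $k$ times shows that the coherent state takes the value $\omega\big(I_{\overline R}(E_\rho^{\,k}(F_{B_0}(f)))\big)$ on $f\boxtimes1$. This is \eqref{eq:productR} with the data $(B_0,\rho,\omega\circ I_{\overline R})$.
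\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{thm:finite} and \ref{thm:charged}]
Purify $\varphi$ by Proposition \ref{prop:purify}, apply Theorem \ref{thm:bose} in $\cD=\cC\boxtimes\overline\cC$, and restrict by Proposition \ref{prop:restrict}. This gives a positive combination $\psi$ of condensed product states with
\[
\norm{\varphi|_{\cA_k}-\psi|_{\cA_k}}\leq\delta=K(\cD)\,(d_X^2k/N)^\alpha .
\]
If $\delta<1$, then $\psi/\psi(1)$ is a mixture within $2\delta$ of $\varphi$ on $\cA_k$. If $\delta\geq1$, any product state with $B=\one$ lies within $2\delta$. So both finite bounds hold with $K=2K(\cD)$.

Now let $\varphi$ be a braid-invariant state on $\cA_\infty$. Apply the finite bound to $\varphi|_{\cA_N}$ with $k=\lfloor\sqrt N\rfloor$. The data $(B,\rho,\omega)$ range over a compact space, so the resulting measures have a weak limit point as $N\to\infty$. Its barycenter is $\varphi$.
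\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
We have just shown that a representing measure $\nu$ exists. It is unique by Proposition \ref{prop:unique}. Together with Proposition \ref{prop:invariant}, this identifies the braid-invariant states affinely with the probability measures on $\Pi$. Hence $(1)\Leftrightarrow(2)$.

$(2)\Leftrightarrow(3)$: One direction is \eqref{eq:mult}. Conversely, for self-adjoint $f$ the number $\varphi(f\ot f)-\varphi(f)^2$ is the variance of the function $\psi\mapsto\psi(f)$ under $\nu$. If it always vanishes, then $\nu$ is a point mass.

$(1)\Rightarrow(4)$: Let $z$ be a central projection of the von Neumann algebra. It commutes with the braids, so $\varphi(z\,\cdot\,)$ is braid invariant and dominated by $\varphi$. By extremality it equals $\varphi(z)\varphi$, so $\varphi(z)\in\{0,1\}$. The cyclic vector separates the center, so $z\in\{0,1\}$.

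$(4)\Rightarrow(3)$: Let $f\in\cA_m$, and put $g_j=1_{X^{\ot j}}\ot g$. The integral representation gives $\varphi(g_j)=\varphi(g)$, and $\varphi(fg_j)=\varphi(f\ot g)$ for $j\geq m$. Any weak limit point of the $g_j$ is central, so it equals the scalar $\varphi(g)$. Thus $\varphi(f\ot g)=\varphi(f)\varphi(g)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:thoma}]
Let $\mathcal{B}_n\subset\cA_n$ be the algebra generated by the braids, and let $\mathcal{B}_\infty$ be the closure of the union. Each $\varphi_{B,\rho}$ restricts to a trace on $\mathcal{B}_\infty$.

Conversely, let $\tau$ be a tracial state on $\mathcal{B}_\infty$. Compose it with a trace-preserving conditional expectation $\cA_N\to\mathcal{B}_N$. The result is a braid-invariant state on $\cA_N$. Theorem \ref{thm:finite} and the compactness argument above show that $\tau$ is a mixture of restrictions of states in $\Pi$. Since $\mathcal{B}_m\ot\mathcal{B}_n\subset\mathcal{B}_{m+n}$, the proof of Proposition \ref{prop:unique} shows that the measure on the set of these restrictions is unique. So the restrictions are exactly the extremal traces.
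\end{proof}

\begin{remark}\label{rem:sharp}
Both rates are optimal. For Theorem \ref{thm:finite}, let $X$ be any non-simple object, let $e\neq0,1$ be a projection in $\End(X)$, and let $N$ be even. Condition the normalized trace on the event that exactly $N/2$ strings lie in $e$. This state is braid invariant. Measuring $e$ on $k$ strings amounts to sampling without replacement from a balanced urn. In a product state the outcomes are i.i.d., by \eqref{eq:mult}. The distance from the urn distribution to the mixtures of i.i.d.\ distributions has order $k/N$ \cite{DF}.

For Theorem \ref{thm:charged}, take super Hilbert spaces, with $X=\C^{1|1}$, $\cM=\mathrm{Hilb}$ and $R=\C$. The only condensate is $\one$, so all product states are even. Let $|0_N\rangle$ be the vacuum, and let $|W_N\rangle$ be the uniform superposition of the $N$ one-fermion basis vectors. Braids fix $(|0_N\rangle+|W_N\rangle)/\sqrt2$. In this state the odd operator $|0_k\rangle\langle W_k|$ has expectation $\frac12\sqrt{k/N}$.
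\end{remark}

\section{Summary}
For the anyons of a unitary braided fusion category, braid invariance forces independence once a condensate has been chosen. The extremal states are the product states of the anyons that the condensate leaves deconfined. For finitely many anyons the approximation holds with the same order $k/N$ as for ordinary particles. Commutative algebras are not assumed at any point. They emerge from the symmetry of the state, and in the parafermion model they account for the role of square-free order.

Our argument does not give an explicit value of $K$, because the block size in Theorem \ref{thm:measure} comes from a finite generation argument. It would be useful to bound $K$ in terms of $\dim\cC$, and to find the best dependence on $d_X$.

\begin{thebibliography}{99}

\bibitem{ADR} V. Aiello, S. Del Vecchio and S. Rossi, On the Ryll-Nardzewski theorem for quantum stochastic processes, arXiv:2509.02270.

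\bibitem{AMS} A. Ardizzoni, C. Menini and D. \c{S}tefan, Hochschild cohomology and ``smoothness'' in monoidal categories, \emph{J. Pure Appl. Algebra} \textbf{208} (2007).

\bibitem{BS} F. A. Bais and J. K. Slingerland, Condensate-induced transitions between topologically ordered phases, \emph{Phys. Rev. B} \textbf{79} (2009), 045316.

\bibitem{BK} B. Bakalov and A. Kirillov, Jr., \emph{Lectures on Tensor Categories and Modular Functors}, Amer. Math. Soc., 2001.

\bibitem{BI} G. M. Bergman and I. M. Isaacs, Rings with fixed-point-free group actions, \emph{Proc. London Math. Soc.} \textbf{27} (1973).

\bibitem{BJLW} K. Bu, A. Jaffe, Z. Liu and J. Wu, De Finetti theorems for braided parafermions, arXiv:1805.05990.

\bibitem{CGGH} S. Carpi, T. Gaudio, L. Giorgetti and R. Hillier, Haploid algebras in $C^*$-tensor categories and the Schellekens list, \emph{Comm. Math. Phys.} \textbf{402} (2023).

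\bibitem{CKMR} M. Christandl, R. K\"onig, G. Mitchison and R. Renner, One-and-a-half quantum de Finetti theorems, \emph{Comm. Math. Phys.} \textbf{273} (2007), 473--498.

\bibitem{CST} K. Coulembier, M. Stroi\'nski and D. Tubbenhauer, Simple algebras and exact module categories, arXiv:2501.06629.

\bibitem{CF} V. Crismale and F. Fidaleo, De Finetti theorem on the CAR algebra, \emph{Comm. Math. Phys.} \textbf{315} (2012).

\bibitem{DMNO} A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik, The Witt group of non-degenerate braided fusion categories, \emph{J. Reine Angew. Math.} \textbf{677} (2013).

\bibitem{DR} S. Del Vecchio and S. Rossi, A dynamical approach to non-commutative de Finetti theory, arXiv:2607.20342.

\bibitem{DF} P. Diaconis and D. Freedman, Finite exchangeable sequences, \emph{Ann. Probab.} \textbf{8} (1980), 745--764.

\bibitem{ERB} I. S. Eli\"ens, J. C. Romers and F. A. Bais, Diagrammatics for Bose condensation in anyon theories, arXiv:1310.6001.

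\bibitem{EVW} J. S. Ellenberg, A. Venkatesh and C. Westerland, Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields, \emph{Ann. of Math.} \textbf{183} (2016).

\bibitem{Ga} F. Gabriel, Planar Markovian holonomy fields, arXiv:1501.05077.

\bibitem{GK} R. Gohm and C. K\"ostler, Noncommutative independence from the braid group $\mathbb{B}_\infty$, \emph{Comm. Math. Phys.} \textbf{289} (2009).

\bibitem{Gui} B. Gui, Q-systems and extensions of completely unitary vertex operator algebras, \emph{Int. Math. Res. Not.} (2022).

\bibitem{IK} M. Izumi and H. Kosaki, On a subfactor analogue of the second cohomology, \emph{Rev. Math. Phys.} \textbf{14} (2002).

\bibitem{JWX} F. G. Jeronimo, P. Wu and H. Xu, Optimal quantum de Finetti theorems via argmax rounding, arXiv:2608.02590.

\bibitem{KO} A. Kirillov, Jr. and V. Ostrik, On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories, \emph{Adv. Math.} \textbf{171} (2002).

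\bibitem{Ko} L. Kong, Anyon condensation and tensor categories, \emph{Nuclear Phys. B} \textbf{886} (2014).

\bibitem{KZE} C. Krumnow, Z. Zimbor\'as and J. Eisert, A fermionic de Finetti theorem, \emph{J. Math. Phys.} \textbf{58} (2017).

\bibitem{Mu} M. M\"uger, From subfactors to categories and topology II: The quantum double of tensor categories and subfactors, \emph{J. Pure Appl. Algebra} \textbf{180} (2003).

\bibitem{St} E. St{\o}rmer, Symmetric states of infinite tensor products of $C^*$-algebras, \emph{J. Funct. Anal.} \textbf{3} (1969), 48--68.

\bibitem{Th} E. Thoma, Die unzerlegbaren, positiv-definiten Klassenfunktionen der abz\"ahlbar unendlichen, symmetrischen Gruppe, \emph{Math. Z.} \textbf{85} (1964), 40--61.

\end{thebibliography}

\end{document}
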